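\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Sums of four squares under a quadratic condition}
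\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E25, 11D85, 11D09, 11N37, 14G12}


\keywords{Lagrange's four-square theorem, restricted sums of squares, pairs of quadratic forms, integral Hasse principle, Hecke characters}

\begin{abstract}
We study representations of integers as sums of four squares whose roots satisfy a homogeneous quadratic equation. Under a necessary rank condition, we prove that almost every locally representable integer is representable if and only if the quadric contains a rational line. The typical number of representations of $n$ then has order $\log n$. As applications, we prove several conjectures of Zhi-Wei Sun for almost all integers, and we obtain a similar refinement of the three-square theorem. We also show that an irreducible homogeneous condition of higher degree leaves only a set of density zero. The proof is a variance computation with Hecke characters of a varying imaginary quadratic field.
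\end{abstract}

\maketitle

\section{Introduction}
Let $n$ be a positive integer. Lagrange proved in 1770 that the equation
\begin{equation}\label{eq:Lagrange}
n=x^2+y^2+z^2+w^2
\end{equation}
has a solution in integers. Cauchy's proof of Fermat's polygonal number theorem rests on a refinement in which the sum $x+y+z+w$ is prescribed. Sun \cite{Sun17} turned this into a general problem: for which polynomials $P$ can one solve \eqref{eq:Lagrange} so that $P(x,y,z,w)$ is zero, or is a square?

Much is known when $P$ is linear, because the problem then concerns ternary quadratic forms. The case $P=x+3y+5z$ was settled in \cite{MT21, MRT21}, and further cases are treated in \cite{Sun17, SS18, SW21, WS25}. Li and Wang \cite{LW24} expressed the number of solutions of \eqref{eq:Lagrange} under a linear condition, summed over all linear forms of a given norm, in terms of Hurwitz class numbers, and deduced several conjectures of Sun. For large $n$, He \cite{He26} has announced a sieve proof of a conjecture in which two linear forms are required to be squares.

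The non-linear cases proved in \cite{Sun17, SS18} come from hyperplanes on which $P$ vanishes or becomes a perfect square. Many of Sun's conjectures admit no such hyperplane. For example, he conjectured \cite{Sun16} that one can always make $x^2+8y^2+16z^2$ a square. We know of no earlier proof of this even for a positive proportion of the integers.

In this paper we treat quadratic conditions. Let $Q$ and $F$ be integral quadratic forms in $\nu\geq 4$ variables, with $Q$ positive definite. The main example is the sum of four squares. We consider the system
\begin{equation}\label{eq:system}
Q(x)=n,\qquad F(x)=0,
\end{equation}
and denote by $\rho(n)$ the number of its solutions in $\ZZ^\nu$. A positive integer $n$ is called \textit{admissible} if \eqref{eq:system} is soluble over $\RR$ and over $\ZZ_p$ for every prime $p$. By a \textit{plane} we mean a two-dimensional subspace of $\QQ^\nu$, and \textit{almost all} means all but a set of natural density zero. We impose the condition
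\begin{equation}\label{eq:rank}
\rank(F-\lambda Q)\geq 3\quad \text{for every } \lambda\in\RR.
\end{equation}
For the sum of four squares, this says that the matrix of $F$ has distinct eigenvalues.

\begin{theorem}\label{th:main}
Let $\nu=4$. Assume that \eqref{eq:rank} holds and that some integer is admissible. Then the admissible integers have positive density, and we have the following alternative.
\begin{enumerate}
\item If $F$ vanishes on a plane, then $\rho(n)>0$ for almost all admissible $n$. More precisely, for every $\eps>0$ there is $c>0$ such that
$$
c\log n\leq \rho(n)\leq c^{-1}\log n
$$
for all admissible $n$ outside a set of upper density at most $\eps$.
\item If $F$ vanishes on no plane, then the admissible $n$ with $\rho(n)=0$ have positive lower density.
\end{enumerate}
\end{theorem}

When $F$ is non-degenerate, the first case occurs exactly when $\det F$ is a square. Thus the local--global principle for \eqref{eq:Lagrange} holds almost always under the condition $xw=2yz$, and fails for a positive proportion of $n$ under the condition $xy=z^2+2w^2$.

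Four is the critical number of variables for \eqref{eq:system}. For non-degenerate $F$, the system defines the complement of a smooth anticanonical curve in a del Pezzo surface of degree four. This is a log K3 surface, as is $x^3+y^3+z^3=n$; see \cite{BW24} for the expected behaviour of integral points on such surfaces. The closest earlier result is due to Ghosh and Sarnak \cite{GS22}, who proved the integral Hasse principle for almost all of the Markoff surfaces $x^2+y^2+z^2-xyz=k$. There the curve at infinity is a triangle, and an infinite group acts on the solutions, whereas each system \eqref{eq:system} has only finitely many solutions. Heath-Brown and Pierce \cite{HP17} proved that a non-singular pair of quadratic forms in at least five variables represents almost all locally represented pairs of integers. Their theorem does not address the pairs $(n,0)$, which form a set of density zero.

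The positive part of Theorem \ref{th:main} extends to more variables, and the direction of the solution can be prescribed.

\begin{theorem}\label{th:general}
Let $\nu\geq 4$. Assume that \eqref{eq:rank} holds and that $F$ vanishes on a plane which is not contained in its radical. Let $\Omega\subset\RR^\nu$ be an open cone containing a non-trivial real zero of $F$. Then \eqref{eq:system} has a solution in $\Omega\cap\ZZ^\nu$ for almost all admissible $n$.
\end{theorem}

Taking $F=P-t^2$, we obtain the following criterion for Sun's problem.

\begin{corollary}\label{cor:square}
Let $P$ be an integral quadratic form in $k\geq 3$ variables such that $P-\lambda(x_1^2+\cdots+x_k^2)$ has rank at least $2$ for every $\lambda\in\RR$. Assume that $P$ is the square of a rational linear form, possibly zero, on some plane not contained in its radical. Let $\Omega\subset \RR^k$ be an open cone on which $P$ takes a positive value. Then, for almost all $n$ such that the system
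$$
x_1^2+\cdots+x_k^2=n,\qquad P(x)=t^2
$$
is soluble over every $\ZZ_p$, it has an integral solution with $x\in\Omega$.
\end{corollary}

Sun \cite{Sun16} conjectured that the representations in the next corollary exist for every $n$, with $x\geq y\geq 0$ and $z,w\geq 0$.

\begin{corollary}\label{cor:sun}
Let $(a,b,c)$ be one of the triples
$$
(1,8,16),\quad (4,21,24),\quad (5,40,4),\quad (9,63,7).
$$
Almost every positive integer has the form $x^2+y^2+z^2+w^2$, where $x,y,z,w$ are positive integers such that $x>y$ and $ax^2+by^2+cz^2$ is a square.
\end{corollary}

The case $k=3$ of Corollary \ref{cor:square} gives refinements of the three-square theorem, such as the following.

\begin{corollary}\label{cor:three}
Almost every positive integer whose odd part is not congruent to $7$ modulo $8$ has the form $x^2+y^2+z^2$, where $x,y,z$ are positive integers and $xy$ is a square. No integer whose odd part is congruent to $7$ modulo $8$ has this form.
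\end{corollary}

Our last result covers all the remaining irreducible homogeneous non-linear equations in four variables. In particular, it shows that \eqref{eq:rank} is the natural hypothesis.

\begin{theorem}\label{th:zero}
Let $Q$ be a positive definite integral quaternary quadratic form, and let $F$ be a quaternary form of degree $d$ which is irreducible over $\QQ$. If $d\geq 3$, or if $d=2$ and \eqref{eq:rank} fails, then the set $\{Q(x): x\in\ZZ^4,\ F(x)=0\}$ has density zero.
\end{theorem}

We do not prove any of Sun's conjectures for all large $n$, and we give no rate for the size of the exceptional sets. Corollary \ref{cor:square} also says nothing when there is no suitable plane, for instance when $P$ is positive definite.

Let us describe the proof of Theorem \ref{th:main}(1). The quadric $F=0$ is swept out by planes $\Pi_u$ with $u\in\PP^1$. On $\Pi_u$ the form $Q$ becomes a binary form whose discriminant is a quartic in $u$. Each of these forms represents a set of density zero, and its mean number of representations has order $|u|^{-2}$. The sum of these means diverges logarithmically, and we show that different planes are nearly independent on average. The correlation of two planes is governed by Hecke $L$-functions of a biquadratic field, whose poles we count by class field theory. Since the divergence is so slow, we must bound the contribution of equal discriminants without losing a logarithm.

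The use of a second moment over a family of binary forms goes back to work on Apollonian packings \cite{BF11}, and it appears in \cite{BK14, GS22, GS25}. In Theorem \ref{th:main}(2) the mean of $\rho(n)$ is bounded, and we find arithmetic progressions on which it is arbitrarily small. This device is familiar from sums of three positive cubes.

Section \ref{sec:binary} collects the facts we need about local solubility and binary lattices. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and Theorem \ref{th:general} and Corollaries \ref{cor:square}--\ref{cor:three} are proved in Section \ref{sec:general}. The appendix contains the proof of Theorem \ref{th:zero}.

\section{Binary lattices on a quadric}\label{sec:binary}
We begin with the local conditions. Solubility of \eqref{eq:system} over $\ZZ_p$ is unchanged when $n$ is multiplied by the square of a unit, which suggests the following definition.

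\begin{definition}
Let $Y\geq 2$ and $M=4\prod_{p\leq Y}p$. A \textit{$Y$-class} is a set of the form
$$
\cC=\{n_Ym:\ m\geq 1,\ m\equiv m_0 \ (\mathrm{mod}\ M)\},
$$
where $(m_0,M)=1$ and $n_Y$ is a positive integer with no prime factor greater than $Y$.
\end{definition}

The ratio of two members of a $Y$-class is the square of a unit in $\ZZ_p$ for every $p\leq Y$. The $Y$-classes partition the positive integers, and their densities add up to $1$. Hence a set which has relative upper density at most $\eps$ in every $Y$-class has upper density at most $\eps$.

Suppose that $F$ has a rational zero $e$ outside its radical. A local solution $x$ of \eqref{eq:system} which lies in the radical can be replaced by a multiple of $x+te$, with $t\neq0$ small. So in this case we may always take local solutions outside the radical. The same applies to real zeros of $F$ in an open cone.

For two integral quaternary forms $Q$ and $F$, let $\fd$ denote the discriminant of the binary quartic $\det(\lambda Q+\mu F)$, formed with the Hessian matrices. Over a field of characteristic not $2$, the scheme $C:Q=F=0$ in $\PP^3$ is a smooth curve if and only if $\fd\neq 0$, and it is then geometrically irreducible of genus one \cite{Rei72}. For positive definite $Q$ and $\nu=4$, condition \eqref{eq:rank} is equivalent to $\fd\neq 0$.

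\begin{lemma}\label{lem:local}
Let $Q$ and $F$ be any integral quaternary quadratic forms, and let $p\nmid 2\fd$. Then \eqref{eq:system} is soluble over $\ZZ_p$ whenever $p\mid n$. If $p$ exceeds an absolute constant, then it is soluble over $\ZZ_p$ for every $n$.
\end{lemma}

\begin{proof}
The smooth curve $C$ has a point over $\FF_p$ by the Hasse--Weil bound, and Hensel's lemma gives the first claim. Let $p\nmid n$. The surface $F=Q-nt^2=0$ in $\PP^4$ over $\FF_p$ has the hyperplane section $C$, so it is geometrically irreducible. By the Lang--Weil estimate it has $p^2+O(p^{3/2})$ points. Only $O(p)$ of them have $t=0$ or have $x$ in the radical of $F$. At any other point the gradients of $Q$ and $F$ are independent, as one sees by pairing them with $x$. So Hensel's lemma applies again.
\end{proof}

Suppose that $\nu=4$, that \eqref{eq:rank} holds and that $Y$ is large. By the lemma, the set of admissible integers is a union of $Y$-classes. This proves the first assertion of Theorem \ref{th:main}.

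\begin{lemma}\label{lem:planes}
Let $\nu=4$. Assume that \eqref{eq:rank} holds and that $F$ vanishes on a plane. There is a family of planes $\Pi_u$ on $F=0$, parametrized by $u\in\PP^1$ over $\QQ$, with the following properties.
\begin{enumerate}
\item Over any field containing $\QQ$, each zero of $F$ outside the radical lies on exactly one $\Pi_u$.
\item There are a positive integer $B$ and a positive definite integral binary quartic $\Delta$ without repeated factors such that, for primitive $u\in\ZZ^2$, the restriction of $Q$ to $\Lambda_u=\Pi_u\cap\ZZ^4$ has discriminant $-\Delta(u)/g_u^2$ with $g_u\mid B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In suitable rational coordinates, $F$ is a multiple of $x_1x_4-x_2x_3$ or of $x_1x_3-x_2^2$. In the first case we let $\Pi_u$ be spanned by $(u_1,0,u_2,0)$ and $(0,u_1,0,u_2)$, and in the second by $(u_1^2,u_1u_2,u_2^2,0)$ and $(0,0,0,1)$. This gives (1).

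Scale the exterior product of the two vectors so that its coordinates in $\bigwedge^2\ZZ^4$ are integral polynomials in $u$. These coordinates span the space of rational binary quadratic forms. Hence their greatest common divisor $g_u$ at a primitive $u$ divides a fixed integer. Let $\Delta(u)$ be the corresponding Gram determinant for the Hessian of $Q$. It is a positive definite quartic. The map $C\to\PP^1$ given by (1) has degree two, and it is branched exactly over the zeros of $\Delta$. Since $C$ has genus one, there are four distinct zeros.
\end{proof}

The next bound is of the type studied by Blomer and Granville \cite{BG06}. We include a proof because we need it for all discriminants.

\begin{lemma}\label{lem:square}
Let $r(n)$ be the number of representations of $n$ by a primitive positive definite binary quadratic form of discriminant $-D$. If $(\log N)^4\leq D\leq N$, then
$$
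\sum_{n\leq N}r(n)^2\ll N/\sqrt{D}
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $f$ be the form and $A$ its Hessian matrix. We count the pairs $x,x'\in\ZZ^2$ with $0<f(x)=f(x')\leq N$. Those with $x'=\pm x$ contribute $O(N/\sqrt D)$. For the others we write $x+x'=az$ and $x-x'=a'z'$, where $a,a'\geq 1$ and $z,z'$ are primitive. Then $z$ and $z'$ are orthogonal, so $z$ determines $z'$ up to sign. Let $t=t(z)$ be the index of $\ZZ z+\ZZ z'$ in $\ZZ^2$. Since $4f(z)f(z')=t^2D$, there are at most $8N/(t\sqrt D)$ choices for $(a,a')$. It suffices to show that the sum of $1/t(z)$ over all primitive $z$ with $t(z)\leq 8N$ is bounded.

Let $\sigma_z$ be the reflection in $z$. Then $t(z)\sigma_z$ preserves $\ZZ^2$. Hence $t(z)t(z_1)\sigma_z\sigma_{z_1}$ is an element of norm $t(z)^2t(z_1)^2$ in the quadratic order of discriminant $-D$. If its norm is less than $D/4$, it is rational, and then $z_1=\pm z$ or $\pm z'$. So at most four vectors $z$ have $t(z)<D^{1/4}/2$.

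Next, let $g$ be the greatest common divisor of the entries of $Az$. Then $g\mid D$ and $t(z)=2f(z)/g$. Suppose that $z$ and $z_1\neq\pm z$ have the same $g$, and that $t(z),t(z_1)\leq T$. Then $\det(z,z_1)A\equiv 0$ modulo $g$. Since $f$ is primitive, $g$ divides $2\det(z,z_1)$. Thus the angle $\theta$ between $z$ and $z_1$ in the metric $f$ satisfies
$$
|\sin\theta|=\frac{|\det(z,z_1)|\sqrt D}{2\sqrt{f(z)f(z_1)}}\geq\frac{\sqrt D}{2T}.
$$
It follows that $O(\tau(D)(1+T/\sqrt D))$ vectors $z$ have $t(z)\leq T$. Summing over dyadic $T$, we find
$$
\sum_z \frac1{t(z)}\ll 1+\tau(D)\big(D^{-1/4}+D^{-1/2}\log N\big)\ll 1. \qedhere
$$
\end{proof}

We also use three known estimates.
\begin{enumerate}
\item[(A)] \textit{Heath-Brown's bounds} \cite[Section 1]{HB02}. A geometrically irreducible surface of degree at least $3$ in $\PP^3$ has $O(Z^{52/27+\eps})$ rational points of height at most $Z$ which lie on no line of the surface. An irreducible curve of degree at least $2$ in $\PP^3$ has $O(Z^{1+\eps})$ rational points of height at most $Z$.
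\item[(B)] \textit{The large sieve} \cite[Theorem 7.13]{IK04}. The sum of $|\sum_{c\leq Z}a_c\chi(c)|^2$ over all primitive Dirichlet characters $\chi$ of conductor at most $D$ is at most $(D^2+Z)\sum|a_c|^2$.
\item[(C)] \textit{The convexity bound} \cite[Chapter 5]{IK04}. Let $E$ be a totally complex quartic field of discriminant $d_E$. Let $\Psi$ be a Hecke character of $E$ of conductor $\mathfrak f$, with infinite components $(z/|z|)^{k_1}$ and $(z/|z|)^{k_2}$. Then $L(s,\Psi)$ is entire unless $\Psi=1$, and
$$
L(3/4+it,\Psi)\ll \big(d_E\,\Nm\mathfrak f\,(1+|t|+|k_1|+|k_2|)^4\big)^{1/8+\eps}.
$$
The same holds for an imaginary quadratic field, with a single integer $k_1$.
\end{enumerate}

\section{A proof of Theorem \ref{th:main}}\label{sec:main}
Throughout this section, $\nu=4$ and \eqref{eq:rank} holds. The main step is the following proposition.

\begin{proposition}\label{prop:class}
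Assume that $F$ vanishes on a plane, and let $\Omega$ be an open cone containing a non-trivial real zero of $F$. Let $Y$ be large in terms of $Q$ and $F$, and let $\cC$ be a $Y$-class containing an admissible integer. Then there is $c>0$ such that the integers $n\in\cC$ for which \eqref{eq:system} has fewer than $c\log n$ solutions in $\Omega\cap\ZZ^4$ have relative upper density $O(Y^{-1/2})$ in $\cC$.
\end{proposition}

Here and below, implied constants may depend on $Q$ and $F$. A subscript $\cC$ allows dependence on $Y$, $\cC$ and $\Omega$ as well. We consider $n=n_Ym$ with $m$ of size $X$, and $o(1)$ refers to $X\to\infty$ with all other data fixed.

\subsection{The choice of planes}
We take $Y$ so large that $B$ and the discriminant of $\Delta$ have no prime factor greater than $Y$. Fix an admissible $n_0\in\cC$. For each $p\leq Y$, choose a $p$-adic solution for $n_0$ outside the radical. It lies on a plane $\Pi_{u_p}$ with $u_p\in\ZZ_p^2$ primitive. For every $u$ near $u_p$, the lattice $\Pi_u\cap\ZZ_p^4$ contains a vector near this solution, and so it represents $n_0$. In particular, we may move $u_p$ so that $\Delta(u_p)\neq 0$. We argue in the same way over $\RR$.

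We obtain a modulus $q$ composed of the primes $p\leq Y$, a vector $u_0\in\ZZ^2$, an open sector $\Sigma\subset\RR^2$ of angle less than $\pi$, a positive integer $\Delta_0$ composed of primes $p\leq Y$, and $0<\delta<1$, such that every $u\in\Sigma\cap\ZZ^2$ with $u\equiv u_0$ modulo $q$ has the following properties:
\begin{itemize}
\item for each $p\leq Y$, we have $u\notin p\ZZ^2$, and $\Lambda_u\otimes\ZZ_p$ represents $n_0$;
\item $\Delta(u)=\Delta_0D_u$ with $(D_u,M)=1$;
\item $\Omega$ contains a sector of $\Pi_u\otimes\RR$ of angle $2\delta$ in the metric $Q$.
\end{itemize}

Put $U=X^{1/40}$. We give each such $u$ with $U^{1/2}<|u|\leq U$ the weight $|u|^{-2}$. The total weight is $\asymp_\cC\log U$. Let $\bP$ be the resulting probability measure and $\bE$ its expectation. When $u$ and $u'$ both occur, they are independent.

A coset of a sublattice of $\ZZ^2$ of index $d$ has $\mathrm{area}/d+O(T)$ points in a convex region of diameter $T\geq1$, with an absolute implied constant. By partial summation, every coset $a+\Gamma$ of a sublattice of index $d$ prime to $M$ therefore satisfies
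\begin{equation}\label{eq:equi}
\bP(u\in a+\Gamma)=1/d+O_\cC(U^{-1/2}).
\end{equation}
For $p>Y$, the zeros of $\Delta$ modulo $p$ lie in at most four lattices of index $p$. Hence, for square-free $d$ prime to $M$,
\begin{equation}\label{eq:divide}
\bP(d\mid D_u)\leq 4^{\omega(d)}\big(1/d+O_\cC(U^{-1/2})\big),
\end{equation}
where $\omega(d)$ is the number of prime factors of $d$.

We call $u$ \textit{good} if $D_u$ is square-free and $\sum_{p\mid D_u}1/p\leq Y^{-1/2}$. A good vector is primitive, so different good vectors give different planes.

\begin{lemma}\label{lem:good}
The probability that $u$ is not good is $O(Y^{-1/2})+o(1)$. Moreover,
\begin{equation}\label{eq:equal}
\sum_{\substack{u,\,u'\ \mathrm{good}\\ D_u=D_{u'}}}|u|^{-2}\ll \log U.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:divide}, the mean of $\sum_{p\mid D_u}1/p$ is $O(1/Y)+o(1)$. So this sum exceeds $Y^{-1/2}$ with probability $O(Y^{-1/2})+o(1)$.

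If $p^2\mid D_u$, then by Hensel's lemma $u$ lies in $p\ZZ^2$ or in one of at most four other lattices of index $p^2$. By \eqref{eq:equi}, the primes $Y<p\leq\log U$ account for probability $O(1/Y)+o(1)$. Now let $U^{1/2}\leq T\leq 2U$. There are $O(T^2/\log U)$ non-zero vectors $|u|\leq T$ divisible by a prime greater than $\log U$. A lattice of index $p^2$ contains $O(T^2/p^2+1)$ primitive vectors $|u|\leq T$, and $p^2\mid D_u$ forces $p\ll T^2$. Summing over the primes $\log U<p\ll T^2$ again gives $O(T^2/\log U)$. Hence the remaining $u$ with $D_u$ not square-free have probability $o(1)$.

The quartic surface $\Delta(u)=\Delta(u')$ is smooth, so it contains finitely many lines. By (A), it has $O(T^2)$ rational points of height at most $T$. Since $\Delta(u)=\Delta(u')$ implies $|u|\asymp|u'|$, dyadic summation gives \eqref{eq:equal}.
\end{proof}

\subsection{Two averages over pairs of planes}
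Put $\chi_u(c)=\big(\frac{-\Delta(u)}{c}\big)$ if $(c,M)=1$, and $\chi_u(c)=0$ otherwise. We call $(u,u')$ a \textit{generic pair} if both vectors are good and $D_u\neq D_{u'}$. In this case $\chi_u\chi_{u'}$ is a non-principal character modulo $MD_uD_{u'}$, and this modulus is $O_\cC(U^8)$.

\begin{lemma}\label{lem:average}
We have
$$
\bE\Big[\mathbf 1_{\mathrm{generic}}\;2^{\omega((D_u,D_{u'}))}L(1,\chi_u\chi_{u'})\Big]\leq 1+O(Y^{-1/2})+o(1).
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{align}
\bE\Big[4^{\omega((D_u,D_{u'}))}\Big]&\leq 1+O(1/Y)+o(1),\label{eq:gcd}\\
\bE\Big[\mathbf 1_{\mathrm{generic}}\big(L(1,\chi_u\chi_{u'})-1\big)^2\Big]&\ll 1/Y+o(1).\label{eq:L}
\end{align}
The left side of \eqref{eq:gcd} equals $\sum_d3^{\omega(d)}\bP(d\mid D_u)^2$, where $d\ll U^4$ is square-free and prime to $M$. By \eqref{eq:divide},
$$
\bP(d\mid D_u)^2\leq \frac{16^{\omega(d)}}{d^2}+O_\cC\Big(U^{-1/3}\Big(\frac1d+\bP(d\mid D_u)\Big)\Big).
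$$
The main terms contribute at most $\prod_{p>Y}(1+48/p^2)=1+O(1/Y)$. The error terms contribute $o(1)$ by the divisor bound, because $\sum_d\bP(d\mid D_u)\leq\bE[\tau(D_u)]$.

To prove \eqref{eq:L}, we split the series $\sum_{c>1}\chi_u(c)\chi_{u'}(c)/c$ at $U^{1/10}$. Over all pairs $(u,u')$, the first part has mean square
\begin{equation}\label{eq:short}
\sum_{1<c_1,c_2\leq U^{1/10}}\frac{\bE[\chi_u(c_1c_2)]^2}{c_1c_2}.
\end{equation}
For $p>Y$, Hasse's bound for the curve $t^2=-\Delta(u)$ shows that the mean of $\chi_u(p)$ over $u\in\FF_p^2$ is at most $2/\sqrt p$ in absolute value. By \eqref{eq:equi} and the Chinese remainder theorem, every $c\leq U^{1/5}$ prime to $M$ thus satisfies
$$
\bE[\chi_u(c)]^2\leq \gamma(c)+O_\cC(U^{-1/10}),\qquad \gamma(c)=\prod_{v_p(c)\ \mathrm{odd}}\frac4p.
$$
So \eqref{eq:short} is at most
$$
\sum_{\substack{c>1\\ (c,M)=1}}\frac{\tau(c)\gamma(c)}{c}+o(1)=\prod_{p>Y}\big(1+O(p^{-2})\big)-1+o(1)\ll\frac1Y+o(1).
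$$

For a generic pair, any tail of the series beginning beyond $U^9$ is $O_\cC(1/U)$. What remains is a sum of $O(\log U)$ dyadic pieces
$$
S_Z=\sum_{Z<c\leq 2Z}\frac{\chi_u(c)\chi_{u'}(c)}{c},\qquad U^{1/10}\leq Z\leq U^9,
$$
each of which is $O(1)$. Fix $u'$. Then $S_Z$ depends only on the odd square-free integer $D=D_u\ll U^4$. Once $D$ is fixed modulo $4$, quadratic reciprocity writes $\chi_u(c)$ as the primitive character $\big(\frac cD\big)$ times a factor independent of $D$. We apply (B) to $S_Z^{80}$. Since $Z^{80}\geq U^8$, we obtain
$$
\sum_D|S_Z|^{160}\ll Z^{-80}\sum_{c\leq(2Z)^{80}}\tau_{80}(c)^2\ll(\log U)^{6400}.
$$
Hence, apart from $(\log U)^{O(1)}$ values of $D$, we have $|S_Z|\leq(\log U)^{-2}$ for all the pieces. The quartic $\Delta$ takes a given value at $O(T)$ vectors $|u|\leq T$, so each value of $D$ has probability $O_\cC(U^{-1/2})$. Therefore the second part of the series has mean square $o(1)$ on the generic pairs.
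\end{proof}

\subsection{Weights attached to a plane}
Let $u$ be good and put $K=\QQ(\sqrt{-\Delta(u)})$. We identify $\Pi_u$ with $K$ in such a way that $Q$ becomes a positive rational multiple of the norm $\Nm$. Then $\Lambda_u$ is an invertible fractional ideal of an order $\cO$ of $K$. Since $D_u$ is square-free, the conductor of $\cO$ and the content of $Q$ on $\Lambda_u$ are $O_\cC(1)$ and have no prime factor greater than $Y$. A prime $p>Y$ ramifies in $K$ exactly when $p\mid D_u$. For large $X$ the only units of $K$ are $\pm1$.

We choose an id\`ele $\mathbf x=(x_v)$ of $K$ and a compact open subgroup $V=\prod_pV_p$ of the finite id\`eles as follows. For $p\leq Y$, let $x_p\in\Lambda_u\otimes\ZZ_p$ satisfy $Q(x_p)=n_0$, and put
$$
V_p=\{a\in\cO_p^\times:\ \Nm a\in1+M\ZZ_p\}.
$$
For $p>Y$, let $x_p$ generate $\Lambda_u\otimes\ZZ_p$ over $\cO_p$, and put $V_p=\cO_p^\times$. Here $Q(x_p)$ is a unit. Finally, let $x_\infty$ bisect a sector of angle $2\delta$ contained in $\Omega$.

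The group
$$
G=\mathbb A_K^\times/K^\times\RR_{>0}V
$$
is compact. The unit circle at the infinite place maps two-to-one onto a subgroup of finite index $h$. By the class number formula,
\begin{equation}\label{eq:h}
h\leq\phi(M)\,\#\Pic(\cO)\ll_\cC|u|^2L(1,\chi_u).
\end{equation}
An ideal $\fb$ of $\cO_K$ prime to $M$ has a class $[\fb]\in G$. It is represented by an id\`ele $(b_v)$ which generates $\fb$ at the primes $p>Y$ and equals $1$ at the other places.

Fix a smooth function $\varphi\geq0$ on $\RR/2\pi\ZZ$ with mean $1$ and support in $(-\delta,\delta)$. Its Fourier coefficients satisfy $|\hat\varphi(k)|\leq\hat\varphi(0)=1$. For a character $\psi$ of $G$, define $k_\psi\in\ZZ$ by $\psi(e^{i\theta})=e^{ik_\psi\theta}$. We set
\begin{equation}\label{eq:Phi}
\Phi(g)=\frac h2\sum_{\theta:\ [e^{i\theta}]=[\mathbf x]g}\varphi(\theta)=\sum_{\psi\in\widehat G}\hat\varphi(k_\psi)\psi(\mathbf x)\psi(g),\qquad g\in G,
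\end{equation}
the second equality being Fourier inversion. Further, let
$$
\alpha_u=\Res_{s=1}\prod_{p\nmid MD_u}\big(1+(1+\chi_u(p))p^{-s}\big).
$$
Since $u$ is good, $\alpha_u\asymp_\cC L(1,\chi_u)$. Thus \eqref{eq:h} gives
\begin{equation}\label{eq:h-alpha}
h/\alpha_u\ll_\cC|u|^2.
\end{equation}
We now define
$$
f_u(m)=\frac1{\alpha_u}\sum_{\Nm\fb=m}\Phi([\fb])
$$
if $m$ is square-free and prime to $MD_u$, and $f_u(m)=0$ otherwise. Let $r_u(n)$ be the number of $x\in\Lambda_u\cap\Omega$ with $Q(x)=n$.

\begin{lemma}\label{lem:detect}
The function $f_u$ is supported on $m\equiv m_0$ modulo $M$, and
$$
0\leq f_u(m)\ll_\cC|u|^2\,r_u(n_Ym).
$$
\end{lemma}

\begin{proof}
Suppose that $\Nm\fb=m$ and $\Phi([\fb])\neq0$. Then there are $x\in K^\times$ and $|\theta|<\delta$ such that $x\in x_pb_pV_p$ for all $p$ and $x\in x_\infty e^{-i\theta}\RR_{>0}$. Hence $x\in\Lambda_u\cap\Omega$. The positive integer $Q(x)$ lies in $n_0(1+M\ZZ_p)$ for $p\leq Y$ and in $m\ZZ_p^\times$ for $p>Y$. It follows that $Q(x)=n_Ym$ and that $m\equiv m_0$ modulo $M$. The vector $x$ determines $\fb$, and $\Phi\ll_\cC h$. So the bound follows from \eqref{eq:h-alpha}.
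\end{proof}

\subsection{The correlation of two planes}
Fix a smooth function $W\geq0$ with compact support in $(0,\infty)$ and integral $1$, such that $W\geq1/2$ on $[1,2]$.

\begin{lemma}\label{lem:correlation}
For good $u$,
\begin{equation}\label{eq:first}
\sum_mW(m/X)f_u(m)=X+O_\cC(X^{19/20}).
\end{equation}
For a generic pair $(u,u')$,
\begin{equation}\label{eq:second}
\sum_mW(m/X)f_u(m)f_{u'}(m)\leq\big(1+O(Y^{-1/2})\big)2^{\omega((D_u,D_{u'}))}L(1,\chi_u\chi_{u'})\,MX+O_\cC(X^{19/20}).
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:second}. We drop the subscript $u$ and mark the objects attached to $u'$ with a prime. For $\psi\in\widehat G$, let $\lambda_\psi(m)=\sum_{\Nm\fb=m}\psi([\fb])$ if $m$ is square-free and prime to $MD$, and let $\lambda_\psi(m)=0$ otherwise. By \eqref{eq:Phi}, the left side of \eqref{eq:second} equals
\begin{equation}\label{eq:expand}
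\frac1{\alpha\alpha'}\sum_{\psi,\psi'}\hat\varphi(k_\psi)\hat\varphi(k_{\psi'})\psi(\mathbf x)\psi'(\mathbf x')\sum_mW(m/X)\lambda_\psi(m)\lambda_{\psi'}(m).
\end{equation}

The field $E=KK'$ is biquadratic, with discriminant $O_\cC((DD')^2)$. Consider its Hecke character
$$
\Psi=(\psi\circ\Nm_{E/K})(\psi'\circ\Nm_{E/K'}).
$$
Its conductor has norm $O_\cC(1)$ and is supported above $M$, and its infinite components have exponents $k_\psi\pm k_{\psi'}$. For $p\nmid MDD'$ we have
$$
\lambda_\psi(p)\lambda_{\psi'}(p)=\sum_{\Nm\mathfrak P=p}\Psi(\mathfrak P).
$$
Indeed, both sides vanish unless $p$ splits completely in $E$. If it does, the four primes $\mathfrak P$ correspond to the pairs formed by a prime of $K$ and a prime of $K'$ above $p$. It follows that
$$
\sum_m\lambda_\psi(m)\lambda_{\psi'}(m)m^{-s}=L(s,\Psi)H(s),
$$
where the Euler product $H(s)$ is holomorphic for $\operatorname{Re}s>1/2$ and is $O_{\cC,\eps}((DD')^\eps)$ for $\operatorname{Re}s\geq3/4$.

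We apply Mellin inversion and move the contour to $\operatorname{Re}s=3/4$. By (C), the inner sum in \eqref{eq:expand} is
$$
\mathbf 1_{\Psi=1}\,\beta X+O_\cC\big(X^{3/4}(DD')^{1/2}(1+|k_\psi|+|k_{\psi'}|)\big),
$$
where
$$
\beta=\Res_{s=1}\prod_{p\nmid MDD'}\big(1+(1+\chi(p))(1+\chi'(p))p^{-s}\big).
$$
At most $h$ characters $\psi$ share a value of $k_\psi$, and $\hat\varphi$ decays rapidly. By \eqref{eq:h-alpha}, the error terms contribute $O_\cC(X^{3/4}U^8)=O_\cC(X^{19/20})$ to \eqref{eq:expand}.

We claim that at most $\phi(M)2^{\omega((D,D'))}$ pairs $(\psi,\psi')$ have $\Psi=1$. By symmetry, we may assume that some prime $\ell$ divides $D'$ and not $D$. Let $\sigma$ generate $\mathrm{Gal}(E/K')$, so that $\sigma$ restricts to complex conjugation on $K$. If $\Psi=1$, then $\psi\circ\Nm_{E/K}$ is invariant under $\sigma$. Thus $\psi/\psi^\sigma$ is trivial on the norms from $E$. By class field theory, it is either trivial or the quadratic character of $E/K$. The latter is ramified above $\ell$, while $\psi$ is not. Hence $\psi=\psi^\sigma$.

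By Hilbert's Theorem 90 for id\`ele classes, $\psi=\xi\circ\Nm_{K/\QQ}$ for a character $\xi$ of $\mathbb A_\QQ^\times/\QQ^\times\RR_{>0}\cong\widehat\ZZ^\times$. Then $\psi'\cdot(\xi\circ\Nm_{K'/\QQ})$ is trivial on the norms from $E$. After multiplying $\xi$ by the quadratic character of $K/\QQ$ if necessary, which does not change $\psi$, we obtain
$$
(\psi,\psi')=(\xi\circ\Nm_{K/\QQ},\ \xi^{-1}\circ\Nm_{K'/\QQ}).
$$
The character $\xi$ is therefore trivial on $\Nm(V)\Nm(V')$. The component of this group at $p\leq Y$ is $1+M\ZZ_p$, since all elements of $1+M\ZZ_p$ are squares. Its component at $p>Y$ has index $2$ in $\ZZ_p^\times$ if $p\mid(D,D')$, and is $\ZZ_p^\times$ otherwise. This proves the claim.

It remains to estimate $\beta/(\alpha\alpha')$, which is a product of local factors. The factor at $p\leq Y$ is $(1-1/p)^{-1}$, and the factor at $p\mid DD'$ is at most $(1-1/p)^{-1}$. At any other prime it equals
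$$
\frac{1+(1+\chi(p))(1+\chi'(p))/p}{(1-1/p)\big(1+(1+\chi(p))/p\big)\big(1+(1+\chi'(p))/p\big)}=\Big(1-\frac{\chi(p)\chi'(p)}{p}\Big)^{-1}\big(1+O(p^{-2})\big).
$$
Since $u$ and $u'$ are good, we conclude that
$$
\frac\beta{\alpha\alpha'}\leq\big(1+O(Y^{-1/2})\big)\frac M{\phi(M)}L(1,\chi\chi').
$$
Together with the claim and the bound $|\hat\varphi|\leq1$, this yields \eqref{eq:second}.

For \eqref{eq:first} we make the same contour shift with $\sum_m\lambda_\psi(m)m^{-s}$, which is $L(s,\psi)$ times an Euler product like $H(s)$. Only $\psi=1$ gives a pole, and its residue is $\alpha_u$. The total error is $O_\cC(X^{3/4}U^4)$.
\end{proof}

\subsection{A proof of Proposition \ref{prop:class}}
Put $R(m)=\bE[\mathbf 1_{\mathrm{good}}\,f_u(m)]$. By Lemma \ref{lem:good} and \eqref{eq:first},
$$
\sum_mW(m/X)R(m)=\big(1+O(Y^{-1/2})+o(1)\big)X.
$$
By Lemma \ref{lem:average} and \eqref{eq:second}, the generic pairs contribute at most $(1+O(Y^{-1/2})+o(1))MX$ to $\sum_mW(m/X)R(m)^2$.

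Now let $u$ and $u'$ be good with $D_u=D_{u'}$, so that $|u|\asymp|u'|$. We divide the two binary forms by their contents and apply Lemma \ref{lem:square}. By Lemma \ref{lem:detect} and the Cauchy--Schwarz inequality,
$$
\sum_mW(m/X)f_u(m)f_{u'}(m)\ll_\cC|u|^2X.
$$
Such a pair has probability $O_\cC(|u|^{-4}(\log U)^{-2})$. By \eqref{eq:equal}, these pairs contribute $O_\cC(X/\log U)$ in total.

Since $R$ is supported on $m\equiv m_0$ modulo $M$, we arrive at the variance estimate
\begin{equation}\label{eq:variance}
\sum_{m\equiv m_0\ (\mathrm{mod}\ M)}W(m/X)\big(R(m)-M\big)^2\ll\big(Y^{-1/2}+o(1)\big)MX.
\end{equation}
Thus, for large $X$, all but $O(Y^{-1/2}X/M)$ of these $m$ in $[X,2X]$ satisfy $R(m)\geq M/2$. For such $m$, Lemma \ref{lem:detect} gives
$$
\sum_{u\ \mathrm{good}}r_u(n_Ym)\gg_\cC\log U\gg\log X.
$$
Different planes $\Pi_u$ meet only in the radical of $F$. This has dimension at most one, so the values of $Q$ at its integral points have density zero. For all other $n$, the solutions counted above are distinct. We finish the proof by summing over dyadic $X$.

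\subsection{A proof of Theorem \ref{th:main}(1)}
Given $\eps>0$, take $Y$ large, and take finitely many $Y$-classes whose union has density at least $1-\eps/3$. Proposition \ref{prop:class}, applied to those which contain admissible integers, gives the lower bound outside a set of upper density $2\eps/3$.

Each of the equations $x_1x_4=x_2x_3$ and $x_1x_3=x_2^2$ has $O(N\log N)$ solutions in $\ZZ^4$ with $|x|\ll\sqrt N$. By the change of variables in the proof of Lemma \ref{lem:planes}, we get $\sum_{n\leq N}\rho(n)\ll N\log N$. The upper bound now follows from Markov's inequality.

\subsection{A proof of Theorem \ref{th:main}(2)}
If $F$ has rank $3$ and vanishes on no plane, then all its rational zeros lie in its radical. The represented integers then have density zero, and we are done. Suppose that $F$ has rank $4$. It is isotropic by the Hasse--Minkowski theorem. So in suitable rational coordinates $(x_1,x_2,z)\in\QQ^2\times E$ it is a multiple of $x_1x_2-\Nm z$, where $E$ is a quadratic field.

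Every rational zero of $F$ is proportional to
$$
\pi(v)=(\Nm v_1,\ \Nm v_2,\ v_1\bar v_2)
$$
for some $v\in E^2$, and $\pi(av)=\Nm(a)\pi(v)$. Let $x\in\ZZ^4$ be a primitive zero. We may choose $v\in\cO_E^2$ so that $(v_1,v_2)$ is one of a fixed set of representatives of the ideal classes. Then $\pi(v)=cx$, with $c$ in a fixed finite subset of $\QQ^\times$. After multiplying $v$ by a unit, we may also assume that all conjugates of $v_1$ and $v_2$ are $O(Q(x)^{1/4})$.

Over a number field we can write $Q=\sum z_i^2$ and $F=\sum\lambda_iz_i^2$, where the $\lambda_i$ are distinct and non-zero. We enlarge this field so that it contains $E$ and the square roots of $-1$, $\lambda_i$ and $\lambda_i-\lambda_j$. Let $p$ be a large prime which splits completely in it, and let $p\nmid n$. The number of solutions of \eqref{eq:system} over $\FF_p$ is
$$
\frac1{p^2}\sum_{a,b\in\FF_p}e^{-2\pi ibn/p}\prod_{j=1}^4\sum_{z\in\FF_p}e^{2\pi i(a\lambda_j+b)z^2/p}.
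$$
We evaluate the Gauss sums. The terms with $b=0$ give $p^2+p-1$. For each $j$, the terms with $b=-a\lambda_j\neq0$ give $\big(\frac np\big)p$. The remaining terms give
$$
-\sum_{t\in\FF_p}\Big(\frac{\prod_j(1+t\lambda_j)}{p}\Big)=O(\sqrt p).
$$
So there are $p^2-3p+O(\sqrt p)$ solutions when $n$ is a quadratic non-residue.

Since $p$ splits in $E$, the map $\pi$ modulo $p$ is the tensor product map on $\FF_p^2\times\FF_p^2$. Thus each non-trivial zero of $F$ has $p-1$ preimages. The proportion of $v\in(\cO_E/p)^2$ for which $Q(\pi(v))$ is a non-residue is therefore
$$
\frac{(p-1)^2}{2p^4}\big(p^2-3p+O(\sqrt p)\big)\leq\frac{p-1}{2p}\Big(1-\frac3p\Big).
$$

Let $T$ be a finite set of such primes, and let $\mathcal N$ be the set of positive integers which are non-residues modulo every $p\in T$. It has density $\eta=\prod_{p\in T}(p-1)/(2p)$. We count the vectors $v$ in a box of volume $O(N)$. This shows that the number of primitive zeros $x$ with $Q(x)\leq N$ is $O(N)$, and that the number of those with $Q(x)\in\mathcal N$ is
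$$
\ll\Big(\eta\prod_{p\in T}(1-3/p)+o(1)\Big)N
$$
as $N\to\infty$, with a constant independent of $T$. If $Q(dx)\in\mathcal N$, then $Q(x)\in\mathcal N$. Summing over $d\geq1$, we see that the represented members of $\mathcal N$ have upper density $O(\eta\prod_{p\in T}(1-3/p))$.

On the other hand, fix a $Y$-class of admissible integers and use only primes $p>Y$. Then the admissible members of $\mathcal N$ have density $\gg\eta$, again uniformly in $T$. The sum of $1/p$ over the completely split primes diverges, so we can make $\prod_{p\in T}(1-3/p)$ as small as we wish. This completes the proof.

\section{Proofs of Theorem \ref{th:general} and its corollaries}\label{sec:general}

\subsection{A proof of Theorem \ref{th:general}}
For $\nu=4$, we let $Y$ tend to infinity in Proposition \ref{prop:class}. Suppose that $\nu\geq5$. Let $\Pi$ be the given plane, and let $e_1,e_2$ be a basis of $\Pi\cap\ZZ^\nu$. For $\xi=(\xi_1,\xi_2)\in\ZZ^\nu\times\ZZ^\nu$, let $Q_\xi$ and $F_\xi$ be the pull-backs of $Q$ and $F$ under
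$$
(a_1,a_2,a_3,a_4)\longmapsto a_1e_1+a_2e_2+a_3\xi_1+a_4\xi_2.
$$
Let $\fd(\xi)$ be the discriminant of this pair, as in Section \ref{sec:binary}.

We first show that the polynomial $\fd(\xi)$ is not zero. The complex variety $Q=F=0$ in $\PP^{\nu-1}$ has dimension $\nu-3$. Its singular points lie in the radicals of the forms $F-\lambda Q$ with $\lambda\in\RR$. By \eqref{eq:rank}, they form a set of dimension at most $\nu-5$. The variety meets $\PP(\Pi)$ in two complex conjugate points. If one of them were singular, then $\Pi$ would lie in the radical of some $F-\lambda Q$. This would force $\lambda=0$, contrary to our assumption.

Now take a general four-dimensional subspace containing $\Pi$. It misses the singular locus, and by Bertini's theorem it meets the variety transversally outside $\PP(\Pi)$. At each of the two points on $\PP(\Pi)$, the differential of $F$ is non-zero and vanishes on $\Pi$, while the differential of $Q$ does not vanish on $\Pi$. So the intersection is transversal there as well. Hence it is a smooth curve, and $\fd(\xi)$ is not the zero polynomial.

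Take $Y$ so large that, for $p>Y$, the polynomial $\fd(\xi)$ is non-zero modulo $p$, the binary lattice $\Pi\cap\ZZ^\nu$ is unimodular at $p$, and $p$ exceeds the constant in Lemma \ref{lem:local}. Let $\cC$ be a $Y$-class containing an admissible $n_0$. For $p\leq Y$, choose a $p$-adic solution $x_p$ for $n_0$ outside the radical, and a vector $x_p'\in\ZZ_p^\nu$ which is not orthogonal to $x_p$ with respect to $F$. If $\xi$ is close to $(x_p,x_p')$, then Hensel's lemma gives a zero $\xi_1+t\xi_2$ of $F$ close to $x_p$. So the system for $(Q_\xi,F_\xi)$ is soluble over $\ZZ_p$ for all $n\in\cC$. In the same way, there is a non-empty open cone of real $\xi$ for which the span of $\Pi$, $\xi_1$ and $\xi_2$ contains a non-trivial zero of $F$ in $\Omega$.

We average over those $\xi$ in a large cube inside this cone which lie in a residue class enforcing the $p$-adic conditions. Suppose that each coordinate takes $T$ values and is $O_\cC(T)$. For $Y<p\leq T$, the proportion of $\xi$ with $p\mid\fd(\xi)$ is $O(1/p)$. The proportion with $\fd(\xi)=0$ is $O(1/T)$, and a non-zero value $\fd(\xi)$ has $O_\cC(1)$ prime factors greater than $T$. So there is a $\xi$ with $\fd(\xi)\neq0$ and
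\begin{equation}\label{eq:new-primes}
\sum_{p\mid\fd(\xi),\ p>Y}\frac1p\ll\frac1Y.
\end{equation}

For this $\xi$, the form $Q_\xi$ is positive definite, the pair satisfies \eqref{eq:rank}, and $F_\xi$ vanishes on a plane. Let $n\in\cC$ be divisible by none of the primes in \eqref{eq:new-primes}. At those primes $n$ is represented by the unimodular binary lattice on $\Pi$. At the other primes $p>Y$, Lemma \ref{lem:local} applies. Thus $n$ is admissible for $(Q_\xi,F_\xi)$. By the case $\nu=4$, the exceptions in $\cC$ have relative upper density $O(1/Y)$. We conclude by letting $Y$ tend to infinity.

\subsection{A proof of Corollary \ref{cor:square}}
Put $F(x,t)=P(x)-t^2$ and $Q=A(x_1^2+\cdots+x_k^2)-F$, where the integer $A$ is so large that $Q$ is positive definite. Each form $F-\lambda Q$ is a non-zero multiple of $\sum x_i^2$, or of $P-\lambda'\sum x_i^2-t^2$ for some real $\lambda'$. So \eqref{eq:rank} holds. If $P=\ell^2$ on a plane, then $F$ vanishes on the graph of $\ell$, and by assumption this graph is not contained in the radical of $F$. We apply Theorem \ref{th:general} to the integers $An$ and the cone $\Omega\times\RR$.

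\subsection{A proof of Corollary \ref{cor:sun}}
In each case $a$ or $c$ is a square. So $P=ax^2+by^2+cz^2$ is the square of a linear form on a coordinate plane containing the $w$-axis, and Corollary \ref{cor:square} applies. It remains to check local solubility for every $n$.

The coordinate plane gives all sums of two squares in $\ZZ_p$. These include all units for odd $p$, all of $\ZZ_p$ for $p\equiv1$ modulo $4$, and the numbers $1,2,5,10$. If $p\nmid2(a-b)(a-c)(b-c)$, then we put $w=0$, and Lemma \ref{lem:local} gives all multiples of $p$. The product $2(a-b)(a-c)(b-c)$ has no prime factors other than $2,3,5,7,17$. Up to multiplication by squares in $\ZZ_p$, we are left with $n=3,6,7,14$ for $p=2$, with $n=3,6$ for $p=3$, and with $n=7,21$ for $p=7$. Table \ref{tab:local} gives integral solutions for these numbers.

\begin{table}[ht]
\caption{Solutions $(x,y,z,w)$ of \eqref{eq:Lagrange} with $ax^2+by^2+cz^2$ a square}
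\label{tab:local}
\renewcommand\arraystretch{1.4}
\[
\begin{array}{c|ccccc}
\hline
(a,b,c)&n=3&n=6&n=7&n=14&n=21\\
\hline
(1,8,16)&(1,1,0,1)&(1,1,0,2)&(1,1,1,2)&(3,0,1,2)&(2,2,2,3)\\
(4,21,24)&(1,1,0,1)&(1,1,0,2)&(1,1,1,2)&(1,0,2,3)&(2,2,2,3)\\
(5,40,4)&(1,0,1,1)&(1,0,1,2)&(1,1,1,2)&(0,2,3,1)&(2,2,2,3)\\
(9,63,7)&(1,0,1,1)&(1,0,1,2)&(1,1,2,1)&(3,1,0,2)&(3,2,2,2)\\
\hline
\end{array}
\]
\end{table}

\subsection{A proof of Corollary \ref{cor:three}}
We apply Corollary \ref{cor:square} with $k=3$, $P=xy$ and the plane $y=0$. For odd $p$, this plane gives the units of $\ZZ_p$, and Lemma \ref{lem:local} gives the multiples of $p$. For $p=2$, the plane gives the classes of $1,2,5,10$, and the vectors $(1,1,1)$ and $(1,1,2)$ give the classes of $3$ and $6$. This proves the first claim.

Conversely, if $xy$ is a square, then $x=da^2$ and $y=db^2$ with $(a,b)=1$, and $n=z^2+(a^4+b^4)d^2$. Since $a^4+b^4\equiv1$ or $2$ modulo $16$, the integer $n$ is a norm from $\QQ_2(\sqrt{-1})$ or $\QQ_2(\sqrt{-2})$. Neither $7$ nor $14$ is a norm from either field.

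\section{Appendix}
Here we prove Theorem \ref{th:zero}. We use the following standard fact. Let $E'/E$ be a quadratic extension of number fields, and let $c\in E^\times$. Then the positive integers in $c\,\Nm_{E'/E}(E'^\times)$ have density zero. Indeed, consider the rational primes lying below a prime of $E$ which has degree one and is inert in $E'$. Their reciprocals have a divergent sum, and with finitely many exceptions none of them divides such an integer exactly once. In particular, the values of $Q$ at the integral points of a plane have density zero.

Suppose first that $d=2$ and that $G=F-\lambda Q$ has rank at most $2$. Then $\lambda$ is a repeated root of a rational quartic, so it has degree at most $2$. If $\lambda=0$, the rational zeros of the irreducible form $F$ fill just one plane. Otherwise every represented $n$ satisfies $-\lambda n=G(x)$, and there are three cases.
\begin{itemize}
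\item If $G$ is an anisotropic binary form over $\QQ(\lambda)$ modulo its radical, then the fact above applies. This always happens when $\lambda$ is irrational, because its conjugate is then the other double root and $G$ is semi-definite of rank $2$.
\item If $\lambda$ is rational and $G$ has rank at most $1$, then $n$ lies in a single square class.
\item If $G$ is a product of two rational linear forms, then a fixed multiple of $n$ is a product of two integers of size $O(\sqrt n)$. Such integers have density zero by Erd\H{o}s's theorem \cite{Erd60} that the $Z\times Z$ multiplication table has $o(Z^2)$ distinct entries.
\end{itemize}

Now let $d\geq3$. It suffices to show that, for every $\eps>0$, there are finitely many planes outside which $F$ has at most $(\eps+o(1))Z^2$ integral zeros $|x|\leq Z$. By (A), the zeros lying over a fixed curve in $\PP^3$ cause no difficulty. This settles the case in which the surface $F=0$ is geometrically reducible, since its rational points then lie on a curve. If the surface is geometrically irreducible and contains finitely many lines, the claim follows from (A) after summing over multiples of primitive zeros.

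In the remaining case the surface is ruled. As $d\geq3$, exactly one of its lines passes through a general point. So there are a smooth projective curve $\Gamma$ over $\QQ$ and a subbundle $\mathcal E\subset\cO_\Gamma^4$ of rank $2$ and degree $-d$ whose projectivization maps birationally onto the surface. Apart from the zeros over a fixed curve, every integral zero $x$ lies in a plane $\mathcal E_\gamma$ with $\gamma\in\Gamma(\QQ)$. The covolume $H(\gamma)$ of $\mathcal E_\gamma\cap\ZZ^4$ is a height on $\Gamma$, and $H(\gamma)\ll|x|^{O(1)}$.

If $\Gamma$ has positive genus, then $O(T^{\delta})$ rational points have $H(\gamma)\leq T$ for every $\delta>0$, by the theorems of Mordell--Weil and Faltings. Each plane contains $O(Z^2/H(\gamma)+Z)$ zeros $|x|\leq Z$, and $\sum1/H(\gamma)$ converges. This proves the claim in this case.

Otherwise we may assume that $\Gamma=\PP^1$, so that $\mathcal E\cong\cO(-a)\oplus\cO(-b)$ with $0\leq a\leq b$ and $a+b=d$. Then $x=v_1A(u)+v_2A'(u)$, where $u\in\ZZ^2$ is primitive, and $A$ and $A'$ are vectors of binary forms of degrees $a$ and $b$ which are independent at every point of $\PP^1$. Hence $v_1$ and $v_2$ have bounded denominators, and
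$$
|x|\asymp|v_1||u|^a+|v_2||u|^b.
$$
The zeros with $v_2=0$ lie over a fixed curve. For each $u$ there are $O(Z^2|u|^{-d})$ others. Since $\sum_u|u|^{-d}$ converges for $d\geq3$, the claim follows.

\end{document}
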